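\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Elo}{\underline E}
\newcommand{\Eup}{\overline E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Sharp Two-Thirds Law for the Error Exponent\\ of Block Codes with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fixed-length block codes for a discrete memoryless channel with noiseless feedback and no zero-error capacity. The classical upper bound on their error exponent goes back to Berlekamp's 1964 thesis. It joins the zero-rate exponent to the sphere-packing curve by a straight line. We ask whether this bound is attained on every channel, and how large the loss can be.

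We show that the bound is not attained in general, even on channels with modulo-additive noise. We then construct, for every channel and every rate, a deterministic feedback code whose exponent is at least two thirds of the bound. The constant is optimal: along an explicit sequence of additive channels the ratio tends to $2/3$ at every fixed fraction of capacity. The code is driven by a pointwise envelope over weighted explanations of the outputs received so far. As a consequence, Gallager's function and the largest Chernoff information between two inputs determine the reliability function of every such channel to within a factor $3/2$.
\end{abstract}

\section{Introduction}

Coding theory measures long block codes by the exponential rate at which their error probability decays. Suppose that one of $e^{nR}$ messages is sent in $n$ uses of a discrete memoryless channel $W$, and that the sender sees each output before choosing the next input. The best exponent $E(R)$ is the \emph{reliability function with feedback}. The basic converse is the straight-line bound,
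\begin{equation}\label{eq:line}
 E(R)\le L(R):=\sup_{\rho\ge0}\big\{\min\{E_0(\rho),E_\star\}-\rho R\big\}.
\end{equation}
Here $E_0$ is Gallager's function and $E_\star$ is the exponent at vanishing rate. The bound describes one way in which noise can defeat a code. The noise first leaves several messages tied, and then defeats the low-rate code that must separate them. The bound is exact above the critical rate and in the limit $R\downarrow0$. The question is whether, between these two regimes, some other pattern of noise does more harm.

This paper shows that it can, and determines how much more. We prove that
\begin{equation}\label{eq:main}
 \inf_{W}\ \inf_{0<R<\mathrm{Cap}(W)}\ \frac{E(R)}{L(R)}=\frac23 ,
\end{equation}
where $W$ ranges over all finite channels with positive capacity and no zero-error capacity. The harmful pattern keeps one message well ahead of a large crowd of tied competitors. A channel may have good inputs for separating a few messages and other good inputs for thinning out a crowd, and yet have no way to do both at once.

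Several lines of work bear on this problem. The sphere-packing bound with feedback is due to Dobrushin \cite{dobrushin} for symmetric channels. For general channels it was sketched by Augustin \cite{augustin} and proved in full by Nakibo\u{g}lu \cite{nakiboglu}. The straight-line argument is due to Shannon, Gallager and Berlekamp \cite{sgb}, and appears for feedback codes in Berlekamp's thesis \cite{berlekamp}. The thesis also gives the zero-rate exponent of the binary symmetric channel; see also \cite{burnashev22}. Codes that beat random coding at low rates were given by Zigangirov \cite{zigangirov} and Burnashev \cite{burnashev88} for that channel, and by D'yachkov \cite{dyachkov} for binary-input and $k$-ary symmetric channels. Nakibo\u{g}lu and Zheng \cite{nz} review this literature and describe the general problem as long-standing and open.

Three works from 2026 also address the reliability function with feedback. One is a formalization record for the binary symmetric channel \cite{ait}. The others are a preprint \cite{preprint} and a Lean development \cite{lean} on general finite channels. We know these only from their bibliographic records and cannot compare statements with them. Nothing below depends on them. We claim nothing new about the binary symmetric channel or about the existence of the limit defining $E(R)$. To our knowledge, neither half of \eqref{eq:main} has been proved before.

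The design of our code has a parallel in the work of Henkes, van Parys and Zwart \cite{hpz} on capital buffers in ruin models. They derive a decision from a pointwise envelope over all explanations of the data, in which the statistical cost of an explanation is balanced against the exponent still to be earned. They also show that a one-level envelope can be spoiled by spikes, and that a second level repairs it. Our envelope is in the spirit of the first idea and loosely resembles the second. For us an explanation is a weighting of the messages, its cost is a weighted negative log-likelihood, and a spike is a message carrying a weight of order one. Several ingredients are borrowed. Splitting a posterior, or a tilted posterior, among the inputs goes back to \cite{horstein,zigangirov}. Alternating communication with confirmation is familiar from \cite{yi}, and regularized minima are standard potentials in online learning \cite{cbl}.

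The paper is organized as follows. Section~\ref{sec:form} sets up the problem and states \eqref{eq:line} precisely. Section~\ref{sec:fail} shows that the bound fails to be attained on a family of additive channels. Section~\ref{sec:env} introduces the two-level envelope and the code it defines. Section~\ref{sec:law} deduces \eqref{eq:main}, together with the stronger estimate
\[
 E(R)\ge\sup_{\rho>0}\frac{2C_\star}{2C_\star+e(\rho)}\big(e(\rho)-\rho R\big),
 \qquad e(\rho)=\min\{E_0(\rho),C_\star\},
\]
where $C_\star$ is the largest Chernoff information between two inputs. Section~\ref{sec:num} evaluates the gap on specific channels. Appendix~\ref{app} contains a proof of \eqref{eq:line}.

\subsection*{Notation}

Logarithms are natural. We write $H$ for entropy, $D(\cdot\|\cdot)$ for relative entropy, and $\|\cdot\|$ for the Euclidean norm. The set of probability vectors on $\{1,\dots,M\}$ is $\mathcal S_M$, and $a(S)=\sum_{m\in S}a_m$. We often use the Gibbs formula: for $a\in\mathcal S_M$, $\Delta\in\mathbb R^M$ and $s>0$,
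\begin{equation}\label{eq:gibbs}
 \min_{b\in\mathcal S_M}\Big\{\ip b\Delta+\frac1sD(b\|a)\Big\}=-\frac1s\log\sum_ma_me^{-s\Delta_m}.
\end{equation}

\section{Problem formulation}\label{sec:form}

Let $W(y|x)$ be a channel with finite alphabets $\mathcal X$ and $\mathcal Y$. We assume throughout that its rows are not all equal, so that the capacity is positive. We also assume that any two inputs can produce a common output. This says that the zero-error capacity vanishes, and it keeps all exponents finite.

\paragraph{Coding model.}
A feedback code of length $n$ with $M$ messages assigns an input $x_t(m,y^{t-1})$ to each time, message and past output sequence. The likelihood of message $m$ is
\[
 \ell_m(y^t)=\prod_{i\le t}W\big(y_i\,\big|\,x_i(m,y^{i-1})\big).
\]
Write $\ell_{(1)}\ge\ell_{(2)}\ge\cdots$ for the ordered likelihoods. Maximum-likelihood decoding is optimal, so the least average error probability satisfies
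\begin{equation}\label{eq:pe}
 M\,\Pe(n,M)=\min_{\text{codes}}\ \sum_{y^n}\sum_{i\ge2}\ell_{(i)}(y^n).
\end{equation}
Deleting the message with the largest error probability shows that $\Pe(n,M)$ is nondecreasing in $M$. For $R>0$, let $\Elo(R)$ and $\Eup(R)$ be the lower and upper limits of $-n^{-1}\log\Pe(n,\lceil e^{nR}\rceil)$. The zero-rate exponent is $E_\star=\sup_{R>0}\Eup(R)$. In the introduction, $E$ may be read as either $\Elo$ or $\Eup$.

\paragraph{Channel functionals.}
For $\rho\ge0$ and a law $P$ on $\mathcal X$, put
\[
 E_0(\rho,P)=-\log\sum_y\Big(\sum_xP(x)W(y|x)^{1/(1+\rho)}\Big)^{1+\rho},
 \qquad E_0(\rho)=\max_PE_0(\rho,P).
\]
The function $E_0(\cdot,P)$ is concave and vanishes at $0$, and $E_0(\rho)>0$ for $\rho>0$ \cite[Theorem~5.6.3]{gallager}. For $0<\alpha<1$, put
\[
 c_{x,x'}(\alpha)=-\log\sum_yW(y|x)^\alpha W(y|x')^{1-\alpha},
 \qquad C_\star=\max_{x,x'}\ \sup_{0<\alpha<1}c_{x,x'}(\alpha).
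\]
By H\"older's inequality each $c_{x,x'}$ is concave and nonnegative. Since $c_{x,x'}(\alpha)=c_{x',x}(1-\alpha)$, it suffices to take $\alpha\le1/2$ in the definition of $C_\star$.

\paragraph{Objective.}
For $z\ge0$, let
\[
 L_z(R)=\sup_{\rho\ge0}\big\{\min\{E_0(\rho),z\}-\rho R\big\}.
\]
Our aim is to compare $\Elo$ and $\Eup$ with $L=L_{E_\star}$ and with the explicit function $L_{C_\star}$.

\begin{proposition}[Straight-line bound]\label{prop:line}
We have $E_\star\le C_\star$, and $\Eup(R)\le L(R)\le L_{C_\star}(R)$ for every $R>0$.
\end{proposition}

The bound is usually written as $\inf_{0<\lambda\le1}\{\lambda E_{\rm sp}(R/\lambda)+(1-\lambda)E_\star\}$, where $E_{\rm sp}(r)=\sup_{\rho\ge0}\{E_0(\rho)-\rho r\}$ is the sphere-packing exponent. That expression is never smaller than $L(R)$. By the minimax theorem it equals $L(R)$ when $E_0$ is concave, as it is for additive channels. A channel on which $L$ is not attained therefore also fails to attain the usual bound. Because we need the form with $L$ for all channels, we prove the proposition in Appendix~\ref{app}.

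\section{The straight-line bound is not attained in general}\label{sec:fail}

Let $q\ge6$ be a multiple of $3$, let $N\ge\log(2q)$, and put $p=e^{-N}$. Write $G=\{0,q/3,2q/3\}$ for the subgroup of order three of $\mathbb Z_q$. The channel $W_{q,N}$ has $\mathcal X=\mathcal Y=\mathbb Z_q$ and
\[
 W_{q,N}(y|x)=
 \begin{cases}
 p^2,& y-x\in G\setminus\{0\},\\
 p,& y-x\notin G,\\
 1-2p^2-(q-3)p,& y=x.
 \end{cases}
\]
The noise is additive and symmetric. Every diagonal entry is at least $1/2$, and every entry is at least $p^2$.

\begin{theorem}[A gap below the straight line]\label{thm:gap}
For $W_{q,N}$ and $\log3<R<\log q$,
\begin{align}
 \Eup(R)&\le\frac23\,N\,\frac{\log q-R}{\log(q/3)}+R+\log2,\label{eq:up}\\
 L(R)&\ge N\,\frac{\log(q/2)-R}{\log q}-\log q .\label{eq:low}
\end{align}
\end{theorem}

We first explain the mechanism informally, for $1\ll\log q\ll N$. Call $-\log\ell_m$ the cost of message $m$. If only a few messages compete, the sender places them on a coset of $G$, and the noise pays about $N$ per use to keep two of them level. If a large crowd competes, the sender spreads it over all of $\mathbb Z_q$, and the noise again pays about $N$ per use to keep a fixed fraction of it. The straight-line bound combines these two situations.

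Now consider one leader together with a crowd. If the crowd is spread out, the noise can output the leader's symbol, which costs the leader nothing and the crowd $N$. If the crowd gathers on the leader's coset, the noise can output the crowd's most common symbol, which costs the leader $2N$ and the survivors nothing. In both cases
\[
 \tfrac13(\text{cost of leader})+\tfrac23(\text{cost of crowd})
\]
grows by only $2N/3$.

The proof of \eqref{eq:low} needs the zero-rate exponent. We obtain it from a one-level envelope, which also prepares the construction of Section~\ref{sec:env}.

\begin{lemma}[Zero-rate exponent of $W_{q,N}$]\label{lem:zero}
For $W_{q,N}$ we have $E_\star\ge\lim_{R\downarrow0}\Elo(R)\ge N-\log q$.
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$ and $M\ge2$. For $I\in\mathbb R^M$ let
\[
 F(I)=\min\Big\{\ip aI-\frac1sH(a):a\in\mathcal S_M,\ \max_ma_m\le\frac12\Big\}.
\]
We evaluate $F$ at the current costs $I_m=-\log\ell_m$. Initially $e^{-F}=M^{1/s}$. Putting weight $1/2$ on each of the two most likely messages shows that $e^{-F}\ge\ell_{(2)}$ at all times.

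Let $a$ be the current minimizer. Its coordinates are positive, because the uniform vector is feasible and the entropy has infinite slope at $0$. By first-order optimality, the objective at any feasible $b$ exceeds $F(I)$ by at least $D(b\|a)/s$. Hence \eqref{eq:gibbs} gives
\[
 e^{-F(I+\Delta)}\le e^{-F(I)}\Big(\sum_ma_me^{-s\Delta_m}\Big)^{1/s}.
\]

Start with each message as its own group. While there are at least four groups, merge the two lightest; their total weight is at most $1/2$. We end with at most three groups, each of weight at most $1/2$, and give them distinct inputs from $G$. After output $y$ we have $e^{-\Delta_m}=W(y|x_m)$. The last factor in the display equals $p$ if $y\notin G$. If $y\in G$, it is at most
\[
 p_s:=\Big(\frac{1+p^{2s}}2\Big)^{1/s}\ge p .
\]
Summing over outputs and iterating, \eqref{eq:pe} yields $\Pe(n,M)\le\sum_{y^n}\ell_{(2)}\le M^{1/s}(qp_s)^n$. Thus $\Elo(R)\ge-\log(qp_s)-R/s$. Let $R\downarrow0$ and then $s\downarrow0$, and note that $p_s\to p$.
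\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\emph{Lower bound on $L$.}
Take $s=(\log q)/N\in(0,1)$, $\rho=1/s-1$, and $P$ uniform. For every $y$ we have $\sum_xP(x)W(y|x)^s\le1/q+p^s=2/q$. Therefore
\[
 E_0(\rho)\ge\frac1s\log\frac q2-\log q .
\]
The right side is at most $N-\log q$, and so at most $E_\star$ by Lemma~\ref{lem:zero}. Since $\rho R\le R/s$, inequality \eqref{eq:low} follows.

\emph{Upper bound on $\Eup$.}
Fix any code with $M=\lceil e^{nR}\rceil$ messages, and set
\[
 n_1=\Big\lceil\frac{n(\log q-R)+\log3}{\log(q/3)}\Big\rceil,\qquad
 n_0=n-n_1,\qquad h=\Big\lceil\frac{2n_1}3\Big\rceil .
\]
Since $R>\log3$, we have $n_0\ge0$ for large $n$. The choice of $n_1$ gives $Mq^{-n_0}\ge3^{n_1+1}$. We construct one output sequence on which two messages have likelihood at least $2^{-n}p^h$.

Initially all messages are retained. In each of the first $n_0$ uses, output the most common input among the retained messages, and retain only those that sent it. At least $3^{n_1+1}$ messages remain, each with likelihood at least $2^{-n_0}$. Call one of them the leader and the others the crowd.

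In each later use, let $x$ be the leader's input. Divide the crowd into three parts: those sending $x+q/3$, those sending $x+2q/3$, and all others. Retain a largest part, and choose the output as follows.
\begin{itemize}
\item[(A)] If the third part is retained, output $x$. The leader's likelihood is multiplied by at least $1/2$, and that of each retained member by at least $p$.
\item[(B)] Otherwise, output the common input of the retained part. Their likelihoods are multiplied by at least $1/2$, and the leader's by $p^2$.
\end{itemize}
The crowd always has at least $(3^{n_1+1}-1)3^{-n_1}\ge2$ members.

If the block ends after fewer than $h$ steps of type (A), two members of the crowd have likelihood at least $2^{-n}p^h$. Otherwise, stop this procedure immediately after the $h$th step of type (A). Fix a member $m'$ of the crowd, and output the input of $m'$ in every remaining use. Then $\ell_{m'}\ge2^{-n}p^h$. The leader receives a factor of at least $1/2$ in $n_0+h$ uses, and of at least $p^2$ in the other $n_1-h$ uses. Since $2(n_1-h)\le h$, its likelihood is also at least $2^{-n}p^h$.

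By \eqref{eq:pe}, $\Pe(n,M)\ge M^{-1}2^{-n}p^h$. Letting $n\to\infty$ proves \eqref{eq:up}.
\end{proof}

\section{Codes from a two-level envelope}\label{sec:env}

We now return to a general channel and show that the noise can never gain more than it did above. The following bound is the main step.

\begin{theorem}[Achievable exponents]\label{thm:code}
For all inputs $x,x'$ and all $\eps\in(0,1/3]$, $\rho>0$ and $R>0$,
\[
 \Elo(R)\ge\min\big\{c_{x,x'}(\eps),\ c_{x,x'}(2\eps),\ (1-\eps)E_0(\rho)\big\}-(1-\eps)\rho R .
\]
\end{theorem}

The envelope of Lemma~\ref{lem:zero} is too costly here. It controls large weights only as $s\downarrow0$, and it then pays $R/s$ for the rate. We make two changes. A quadratic penalty holds large weights nearly fixed during one channel use, at a total price that does not depend on $M$. We also split the weight between two levels with different entropy coefficients. This ensures that a spike on the second level is always accompanied by enough concentrated weight to make confirmation worthwhile.

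\begin{definition}[Two-level envelope]
Fix $\eps\in(0,1/3]$, $\rho>0$, $K>0$ and $M\ge2$. For $u,v\in\mathcal S_M$ write $a=\eps u+(1-\eps)v$. For a cost vector $I\in\mathbb R^M$ put
\[
 J_I(u,v)=\ip aI-\eps H(u)-(1-\eps)(1+\rho)H(v)+K\|a\|^2,
\]
and define
\[
 F_j(I)=\min\{J_I(u,v):a_j\le\eps\},\qquad F(I)=\max_jF_j(I).
\]
\end{definition}

Here $j$ stands for the decision of the receiver. The minimum runs over all explanations that give weight at most $\eps$ to that decision. The objective is strictly convex, so the minimizer is unique. The feasible set contains pairs with positive coordinates, so the minimizer has positive coordinates as well.

In the next two lemmas, $j$ is an index with least cost $I_j$, the pair $(u,v)$ is the minimizer for $F_j(I)$, and $a=\eps u+(1-\eps)v$.

\begin{lemma}[Properties of the envelope]\label{lem:env}
We have $F(I)=F_j(I)$, and
\begin{equation}\label{eq:ends}
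 e^{-F(0)}\le M^{1+(1-\eps)\rho},\qquad \sum_{m\ne j}e^{-I_m}\le e^{K-F(I)}.
\end{equation}
Moreover, for every $\Delta\in\mathbb R^M$, with $\tilde a=\eps\tilde u+(1-\eps)\tilde v$,
\begin{equation}\label{eq:step}
 F(I+\Delta)-F(I)\ge\min_{\tilde u,\tilde v\in\mathcal S_M}
 \Big\{\ip{\tilde a}\Delta+\eps D(\tilde u\|u)+(1-\eps)(1+\rho)D(\tilde v\|v)+K\|\tilde a-a\|^2\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $i\ne j$. If $a_i\le\eps$, then $(u,v)$ is feasible for $F_i$. If $a_i>\eps$, exchange coordinates $i$ and $j$ in both $u$ and $v$. The new pair is feasible for $F_i$, and the objective changes by $(a_i-a_j)(I_j-I_i)\le0$. In either case $F_i(I)\le F_j(I)$.

The first bound in \eqref{eq:ends} follows from $H\le\log M$. For the second, let $w$ be proportional to $e^{-I_m}$ on $m\ne j$, with $w_j=0$. The pair $(w,w)$ is feasible, and
\[
 J_I(w,w)\le\ip wI-H(w)+K=K-\log\sum_{m\ne j}e^{-I_m}.
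\]

Finally, let $(\tilde u,\tilde v)$ be feasible for $F_j$. The difference $J_I(\tilde u,\tilde v)-J_I(u,v)$ equals the directional derivative of $J_I$ at $(u,v)$ towards $(\tilde u,\tilde v)$, plus the last three terms in \eqref{eq:step}. The derivative is nonnegative by optimality. Now use $F(I+\Delta)\ge F_j(I+\Delta)$ and $J_{I+\Delta}(\tilde u,\tilde v)=J_I(\tilde u,\tilde v)+\ip{\tilde a}\Delta$.
\end{proof}

\begin{lemma}[Diffuse or concentrated weights]\label{lem:dich}
Let $\delta\in(0,1)$ and $k=\delta^{-1-2/\rho}$. At least one of the following holds:
\begin{itemize}
\item[(i)] $\max_mv_m\le\delta$;
\item[(ii)] there is a set $S$ of at most $k$ messages with $\eps\le a(S)\le2\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a_j=\eps$, take $S=\{j\}$. Otherwise the constraint is inactive. With $g_m=I_m+2Ka_m$, the stationarity conditions read
\[
 u_m\propto e^{-g_m},\qquad v_m\propto e^{-g_m/(1+\rho)}.
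\]
If some $a_m$ exceeded $a_j$, we would have $g_m>g_j$, hence $u_m<u_j$ and $v_m<v_j$, a contradiction. So every $a_m$ is smaller than $\eps$.

Suppose that (i) fails, and let $A=\{m:v_m\ge1/k\}$. Then $|A|\le k$. Also $v(A)\ge\delta$, because $1/k\le\delta$. Since $u_m\propto v_m^{1+\rho}$,
\[
 u(A^c)=\frac{\sum_{m\notin A}v_m^{1+\rho}}{\sum_mv_m^{1+\rho}}\le\frac{k^{-\rho}}{\delta^{1+\rho}}=\delta .
\]
It follows that $a(A)\ge\eps(1-\delta)+(1-\eps)\delta\ge\eps$. Add elements of $A$ one at a time until their total weight first reaches $\eps$. Each weighs less than $\eps$, so the resulting set satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Assume first that $W$ has positive entries, and let $\Lambda=\max_{x,y}\log(1/W(y|x))$. Put $s=1/(1+\rho)$, let $P$ attain $E_0(\rho)$, and fix $\delta\in(0,1)$ and $K>0$.

Before each channel use the sender computes $I_m=-\log\ell_m$ and the pair $(u,v)$. These depend only on past outputs. It then assigns an input $x_m$ to every message by one of the two rules below. Output $y$ changes the costs by $\Delta_m(y)=-\log W(y|x_m)$, and we bound
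\[
 \Gamma:=\sum_ye^{-F(I+\Delta(y))+F(I)}.
\]

\emph{Communication.}
Suppose that (i) of Lemma~\ref{lem:dich} holds. Cut the list of messages into consecutive blocks, one for each input. Place each cut where the cumulative $v$-weight first reaches the corresponding cumulative sum of $P$. The law $P'$ of the input under $v$ then differs from $P$ by at most $\delta$ in each coordinate.

Drop the quadratic term in \eqref{eq:step}, and apply \eqref{eq:gibbs} to $\tilde u$ and $\tilde v$ separately. This gives
\[
 \Gamma\le\sum_y\Big(\sum_mu_mW(y|x_m)\Big)^{\eps}
 \Big(\sum_{\xi\in\mathcal X}P'(\xi)W(y|\xi)^s\Big)^{(1-\eps)/s}
 \le e^{-(1-\eps)E_0(\rho,P')}.
\]
The second inequality is H\"older's, together with $\sum_y\sum_mu_mW(y|x_m)=1$. By continuity, $E_0(\rho,P')\ge E_0(\rho)-\omega(\delta)$. Here $\omega(\delta)\ge0$ depends only on $W$, $\rho$ and $\delta$, and tends to $0$ with $\delta$.

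\emph{Confirmation.}
Otherwise, take $S$ as in (ii). Assign $x$ to the messages in $S$ and $x'$ to all others. The vector $\Delta(y)$ is constant on $S$ and on its complement. Call the difference of these two values $d$, so that $|d|\le\Lambda$. As $\tilde a$ and $a$ have the same total mass,
\[
 \ip{\tilde a-a}{\Delta(y)}+K\|\tilde a-a\|^2
 \ge\sum_{m\in S}\big\{d(\tilde a_m-a_m)+K(\tilde a_m-a_m)^2\big\}
 \ge-\frac{k\Lambda^2}{4K}.
\]
Dropping the relative entropies in \eqref{eq:step}, we obtain
\[
 \Gamma\le e^{k\Lambda^2/(4K)}\sum_yW(y|x)^{a(S)}W(y|x')^{1-a(S)}
 =e^{k\Lambda^2/(4K)-c_{x,x'}(a(S))}.
\]
By concavity, $c_{x,x'}(a(S))\ge\min\{c_{x,x'}(\eps),c_{x,x'}(2\eps)\}$.

\emph{Iteration.}
Let $\mathcal E$ be the minimum in the statement of the theorem. Under either rule, $\log\Gamma\le-\mathcal E+\omega(\delta)+k\Lambda^2/(4K)$. Iterating over $n$ uses and combining \eqref{eq:pe} with \eqref{eq:ends} gives
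\[
 \Pe(n,M)\le e^KM^{(1-\eps)\rho}\exp\Big\{-n\Big(\mathcal E-\omega(\delta)-\frac{k\Lambda^2}{4K}\Big)\Big\}.
\]
Take $M=\lceil e^{nR}\rceil$. Let $n\to\infty$, then $K\to\infty$, and then $\delta\downarrow0$.

\emph{Zero entries.}
For general $W$, apply the result to $W_\eta=(1-\eta)W+\eta/|\mathcal Y|$. Since $W\le W_\eta/(1-\eta)$, the error probability of any code on $W$ is at most $(1-\eta)^{-n}$ times its error probability on $W_\eta$. The claimed lower bound is continuous in the channel, so we may let $\eta\downarrow0$.
\end{proof}

\section{The two-thirds law}\label{sec:law}

It remains to choose the parameters in Theorem~\ref{thm:code}.

\begin{theorem}[Two-thirds law]\label{thm:law}
Let $e(\rho)=\min\{E_0(\rho),C_\star\}$. For every $R>0$,
\begin{equation}\label{eq:refined}
 \Elo(R)\ge\sup_{\rho>0}\frac{2C_\star}{2C_\star+e(\rho)}\big(e(\rho)-\rho R\big).
\end{equation}
Consequently,
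\begin{equation}\label{eq:sandwich}
 \tfrac23L(R)\le\tfrac23L_{C_\star}(R)\le\Elo(R)\le\Eup(R)\le L(R)\le L_{C_\star}(R).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\rho>0$, inputs $x,x'$ and $\alpha\in(0,1/2]$ such that $c:=c_{x,x'}(\alpha)>0$. Put
\[
 \bar e=\min\{E_0(\rho),c\},\qquad \theta=\frac{\bar e}{2c+\bar e},\qquad
 \eps=2\theta\alpha,\qquad \rho'=\frac{1-\theta}{1-\eps}\,\rho .
\]
Then $0<\eps\le\theta\le1/3$, $0<\rho'\le\rho$, and $2\theta c=(1-\theta)\bar e$. We check that each term of the minimum in Theorem~\ref{thm:code}, applied with $\eps$ and $\rho'$, is at least $2\theta c$.

The function $c_{x,x'}$ is concave and nonnegative on $(0,1)$, and $\eps<\alpha$. Hence $c_{x,x'}(\eps)\ge(\eps/\alpha)c=2\theta c$. If $2\eps\le\alpha$, the same argument gives $c_{x,x'}(2\eps)\ge4\theta c$. If $2\eps>\alpha$, then, using $\theta\le1/3$ and $\alpha\le1/2$,
\[
 c_{x,x'}(2\eps)\ge\frac{1-2\eps}{1-\alpha}\,c\ge\frac{1-4\alpha/3}{1-\alpha}\,c\ge\frac23c\ge2\theta c .
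\]
Concavity of $E_0(\cdot,P)$ gives $E_0(\rho')\ge(\rho'/\rho)E_0(\rho)$. Therefore $(1-\eps)E_0(\rho')\ge(1-\theta)\bar e=2\theta c$.

Since $(1-\eps)\rho'=(1-\theta)\rho$, Theorem~\ref{thm:code} yields
\[
 \Elo(R)\ge(1-\theta)(\bar e-\rho R)=\frac{2c}{2c+\bar e}(\bar e-\rho R).
\]
Letting $c$ approach $C_\star$ proves \eqref{eq:refined}. The prefactor there is at least $2/3$, and $\Elo(R)\ge0$, so $\Elo(R)\ge\frac23L_{C_\star}(R)$. The other inequalities in \eqref{eq:sandwich} follow from Proposition~\ref{prop:line}.
\end{proof}

The prefactor in \eqref{eq:refined} is close to one when $E_0(\rho)$ is small compared with $C_\star$. In the worst case, however, the constant $2/3$ cannot be raised at any fraction of capacity.

\begin{corollary}[Sharpness at every fraction of capacity]\label{cor:sharp}
Let $q\to\infty$ through multiples of $3$, and take $N=(\log q)^2$. The capacity of $W_{q,N}$ is $\log q-o(1)$. For every fixed $r\in(0,1)$, at the rate $R=r\log q$,
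\[
 \frac{L(R)}N\to1-r,\qquad \frac{\Elo(R)}N\to\frac23(1-r),\qquad \frac{\Eup(R)}N\to\frac23(1-r).
\]
In particular \eqref{eq:main} holds, and the infimum is unchanged if $W$ is restricted to channels with symmetric modulo-additive noise.
\end{corollary}

\begin{proof}
The capacity is $\log q$ minus the entropy of the noise, which is $O(qNe^{-N})=o(1)$. Theorems~\ref{thm:gap} and~\ref{thm:law} give
\[
 \tfrac23\big(1-r-o(1)\big)N\le\tfrac23L(R)\le\Elo(R)\le\Eup(R)\le\tfrac23\big(1-r+o(1)\big)N .
\]
This proves the three limits. Together with \eqref{eq:sandwich}, they give \eqref{eq:main}.
\end{proof}

The random-coding exponent admits no analogue of \eqref{eq:sandwich}. On these channels it is at most $E_0(1)\le\log q$, whereas $L(R)$ has order $(\log q)^2$.

\section{Numerical illustration}\label{sec:num}

The table evaluates Theorem~\ref{thm:gap} at the rate of two bits per channel use. Exponents are in bits, and every entry is rounded so that the stated inequality remains true. We have not tried to minimize the alphabet size.

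\begin{center}
\begin{tabular}{ccrrr}
\hline
$q$ & $p$ & $\Eup(R)\le$ & $L(R)\ge$ & $\Eup(R)/L(R)\le$\\
\hline
$3\cdot2^{12}$ & $2^{-200}$ & $132$ & $142$ & $0.930$\\
$3\cdot2^{30}$ & $2^{-10^4}$ & $6578$ & $9018$ & $0.730$\\
$3\cdot2^{300}$ & $2^{-10^6}$ & $665748$ & $989750$ & $0.673$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}

The straight-line bound is not the reliability function of a general channel with feedback, and additive noise does not make it so. Its worst-case error is exactly a factor $3/2$. The loss comes from states with one leader and a crowd of competitors, and a code built from a two-level envelope shows that no other state can force a larger loss. We have not given an exact formula for the reliability function of an individual channel. Corollary~\ref{cor:sharp} and Section~\ref{sec:num} show that any such formula must differ from the straight-line bound.

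\appendix

\section{Proof of the straight-line bound}\label{app}

The proof combines the list argument of \cite{sgb} with the subblock method of \cite{augustin,nakiboglu}. We let the first phase end at a stopping time, which removes any need for $E_0$ to be concave.

\begin{lemma}[Change of measure]\label{lem:com}
Let $U_1,U_2,V$ be laws on $\mathcal Z^B$, with $\mathcal Z$ finite. Write $U_{1,j},U_{2,j},V_j$ for the conditional laws of the $j$th symbol given the past. Suppose that $V_j\ll U_{i,j}$ for $i=1,2$, and that every nonzero value of $U_{i,j}$ is at least $\vartheta>0$. Let $\tau\le B$ be a stopping time, and put $S_i=\sum_{j\le\tau}D(V_j\|U_{i,j})$. Then
\[
 \sum_{z^\tau}\min_{i=1,2}\big\{U_i(z^\tau)e^{S_i}\big\}\ge\tfrac12e^{-b\sqrt B},
\]
where the sum is over stopped sequences of positive $V$-probability, and $b$ depends only on $\vartheta$ and $|\mathcal Z|$.
\end{lemma}

\begin{proof}
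Under $V$, the variable $\log(V(z^\tau)/U_i(z^\tau))-S_i$ is a stopped martingale with mean zero. Since $t\log^2t\le1$ on $[0,1]$, its increments have conditional variance at most $2|\mathcal Z|+2\log^2\vartheta=:b^2/4$. By Chebyshev's inequality, with $V$-probability at least $1/2$ both variables are at most $b\sqrt B$. On that event the summand is at least $V(z^\tau)e^{-b\sqrt B}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
\emph{Two messages.}
If the two messages currently send $x$ and $x'$, choose a law $V$ on their common outputs that minimizes $\max\{D(V\|W(\cdot|x)),D(V\|W(\cdot|x'))\}$. By the minimax theorem, this minimum equals $\sup_\alpha c_{x,x'}(\alpha)\le C_\star$. Lemma~\ref{lem:com} with $\tau=n$ gives
\[
 \Pe(n,2)\ge\tfrac14e^{-nC_\star-b\sqrt n}.
\]
Hence $E_\star\le C_\star$, and $\Pe(n,M)>0$ whenever $M\ge2$.

\emph{Choice of slope.}
Fix $0<r<R$, and put $\sigma=(E_\star-L(r))/r\ge0$. We claim that
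\begin{equation}\label{eq:sigma}
 E_0(\rho)-\rho r\le L(r),\qquad 0\le\rho\le\sigma .
\end{equation}
This is immediate if $E_0(\rho)\le E_\star$. Otherwise, by continuity, $E_0(\rho')=E_\star$ for some $\rho'<\rho$. Then $L(r)\ge E_\star-\rho'r$, so $\sigma\le\rho'<\rho$, which is excluded.

\emph{One subblock.}
Choose $d$ so large that $\eta:=|\mathcal Y|\log(d+1)/d$ satisfies $r+2\eta<R$, and put $r'=r+\eta$. Let $Q(y^d)$ be proportional to $\max_\nu\nu^{\otimes d}(y^d)$, the maximum being over laws on $\mathcal Y$ \cite{shtarkov}. Counting types shows that $Q\ge e^{-d\eta}\nu^{\otimes d}$ for every $\nu$.

Let $s=1/(1+\rho)$, let $P$ attain $E_0(\rho)$, and put $\beta(y)=\sum_xP(x)W(y|x)^s$. The optimality conditions \cite[Theorem~5.6.5]{gallager} state that $\sum_yW(y|x)^s\beta(y)^\rho\ge e^{-E_0(\rho)}$ for every $x$. So the law $\nu=e^{E_0(\rho)}\beta^{1+\rho}$ satisfies
\[
 \sum_yW(y|x)^s\nu(y)^{1-s}\ge e^{-sE_0(\rho)},\qquad x\in\mathcal X .
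\]
Let $U$ be the law of $d$ consecutive outputs, given a message and the earlier outputs. Summing from the last letter backwards gives $\sum U^s(\nu^{\otimes d})^{1-s}\ge e^{-sdE_0(\rho)}$. Therefore
\[
 \min_{V\ll U}\big\{D(V\|U)+\rho D(V\|Q)\big\}=-(1+\rho)\log\sum U^sQ^{1-s}\le dE_0(\rho)+\rho d\eta .
\]
Apply the minimax theorem to $D(V\|U)+\rho D(V\|Q)+(\sigma-\rho)dr'$ over $V\ll U$ and $\rho\in[0,\sigma]$. With \eqref{eq:sigma}, we find a law $V\ll U$ such that
\begin{equation}\label{eq:block}
 D(V\|U)+\sigma\max\{D(V\|Q),dr'\}\le d\big(L(r)+\sigma r'\big)=d(E_\star+\sigma\eta).
\end{equation}

\emph{Stopping.}
Take an optimal code of length $n$ with $M=\lceil e^{nR}\rceil$ messages, and let $B=\lfloor n/d\rfloor$. For a fixed message $m$, choose $V_j$ as in \eqref{eq:block} in each of the $B$ subblocks. Put $\iota_j=\max\{D(V_j\|Q),dr'\}$; these numbers are bounded by a constant $\kappa$ that does not depend on $n$. Let $\tau$ be the first $j$ with $\iota_1+\dots+\iota_j\ge Bdr'$. Then $\tau\le B$.

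Use Lemma~\ref{lem:com} with $U_1$ the output law under $m$ and $U_2=Q^{\otimes B}$. By \eqref{eq:block}, $S_1\le\tau dE_\star-\sigma Bdr$. Also $S_2\le nr'+\kappa$. Hence
\[
 \sum_{j=1}^B\sum_{y^{jd}}\min\big\{\ell_m(y^{jd})\,e^{jdE_\star-\sigma Bdr},\ Q^{\otimes j}(y^{jd})\,e^{nr'+\kappa}\big\}\ge\tfrac12e^{-b\sqrt n}.
\]
Put $k=\lceil e^{\eta n}\rceil$ and $T_j=\sum_{y^{jd}}\sum_{i\ge k}\ell_{(i)}(y^{jd})$. Sum the last display over $m$. Bound the minimum by its second entry for the $k-1$ most likely messages, and by its first entry for the others. Since $r'+\eta<R$, for large $n$ we obtain
\begin{equation}\label{eq:list}
 \sum_{j=1}^BT_j\,e^{jdE_\star-\sigma Bdr}\ge\tfrac M2e^{-b\sqrt n}-Bk\,e^{nr'+\kappa}\ge\tfrac M4e^{-b\sqrt n}.
\end{equation}

\emph{The remaining channel uses.}
Given $y^{jd}$, order the messages by likelihood and cut them into consecutive groups of $k$, discarding an incomplete last group. On each group, the rest of the code is a feedback code with $k$ messages. The $g$th group therefore contributes at least $k\,\ell_{(gk)}\Pe(n-jd,k)$ to $M\Pe(n,M)$. Since $\sum_gk\,\ell_{(gk)}\ge\sum_{i\ge k}\ell_{(i)}$,
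\[
 M\Pe(n,M)\ge T_j\,\Pe(n-jd,k).
\]
We know that $\Eup(\eta)\le E_\star$, and that $\Pe$ is positive and nondecreasing in the number of messages. So there is $\gamma>0$, independent of $n$, with $\Pe(t,k)\ge\gamma e^{-t(E_\star+\eta)}$ for all $0\le t\le n$. Substituting in \eqref{eq:list} gives
\[
 \Pe(n,M)\ge\frac{\gamma}{4B}\exp\big\{-n(E_\star+\eta)+\sigma Bdr-b\sqrt n\big\}.
\]
Thus $\Eup(R)\le E_\star-\sigma r+\eta=L(r)+\eta$. Let $d\to\infty$ and then $r\uparrow R$. The function $L$ is finite and convex on $(0,\infty)$, hence continuous, and so $\Eup(R)\le L(R)$. Finally, $L\le L_{C_\star}$ because $E_\star\le C_\star$.
\end{proof}

\end{document}
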